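\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[The least prime in an arithmetic progression]{A uniform lower bound for the least prime in an arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(k)$ be the largest of the least primes in the reduced residue classes modulo $k$. We prove a lower bound for $P(k)$ with an explicit constant and no hypothesis on the factorization of $k$. It shows that $P(k)/(\phi(k)\log k\log_2k)$ is always at least $\frac12-o(1)$, and that this ratio tends to infinity whenever $\sum_{p\mid k}(\log p)/p=o(\log_2k)$. For almost every $k$ we obtain
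$$P(k)\ge\Big(\frac38-o(1)\Big)\phi(k)\frac{\log k\,(\log_2k)^2\log_4k}{(\log_3k)^2}.$$
The last bound rests on a new equidistribution estimate: for almost every $k$ the relevant sieve weights may have level $k^{3/2-\epsilon}$, although there are fewer than $k$ residue classes to sum over.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For coprime integers $k\ge1$ and $\ell$, write $p(k,\ell)$ for the least prime congruent to $\ell$ modulo $k$. This paper concerns
$$P(k):=\max_{(\ell,k)=1}p(k,\ell).$$
By Linnik's theorem \cite{Li}, $P(k)$ is at most a fixed power of $k$ for $k\ge2$. Granville and Pomerance \cite{GP} conjectured that $P(k)\gg\phi(k)\log^2k$, and a probabilistic model of Li, Pratt, and Shakan \cite{LPS} predicts that this is the true order of magnitude.

The known lower bounds are much smaller. Write $\log_n$ for the $n$-fold iterate of the logarithm. Pomerance \cite{Po} proved that $P(k)\ge(e^\gamma+o(1))\phi(k)\log k$ for all $k$, and that
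$$P(k)\ge(e^\gamma+o(1))\phi(k)\frac{\log k\log_2k\log_4k}{(\log_3k)^2}$$
for almost all $k$. Ford, Green, Konyagin, Maynard, and Tao \cite{FGKMT} gained a factor of order $\log_3k$ when $k$ has no prime factor up to $\log k$. Li, Pratt, and Shakan \cite[Theorem 1.1]{LPS} obtained the same gain whenever the number of distinct prime factors of $k$ satisfies
\begin{equation}\label{LPS}
\omega(k)\le\exp\Big(\Big(\frac12-\epsilon\Big)\frac{\log_2k\log_4k}{\log_3k}\Big).
\end{equation}

In 2026 OpenAI \cite{OAI} introduced a weighted sieve which produces composite translates of a sparse set, and Radomskii \cite{Rad} generalized it. Put
$$\cL(k):=\frac{\log k\,(\log_2k)^2\log_4k}{(\log_3k)^2}.$$
Using this sieve, Shatunov \cite{Sh} proved that
\begin{equation}\label{Sh1}
P(k)\gg\phi(k)\log k\log_2k
\end{equation}
for all large $k$, and that
\begin{equation}\label{Sh2}
P(k)\gg\phi(k)\cL(k)
\end{equation}
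if $k$ satisfies \eqref{LPS} or has no prime factor up to $\log k$. The constants are not specified. To our knowledge these are the strongest bounds in the literature.

Our theorem contains both \eqref{Sh1} and \eqref{Sh2}. Let $\rho$ be Dickman's function, and let $\xi(k):=\log\big((\log_2k)^2\phi(k)/k\big)$, so that $(1-o(1))\log_3k\le\xi(k)\le2\log_3k$. For large $k$ define
\begin{equation}\label{Delta}
\Delta(k):=\min_{1\le u\le\log_3k}u\Bigg(\rho(u)+\sum_{\substack{p\mid k\\ p>(\log k)^{1/u}}}\frac1p+\frac{\xi(k)}{\log_2k}\Bigg).
\end{equation}

\begin{theorem}\label{thm}
Let $\epsilon>0$.
\begin{itemize}
\item[(a)] For every $k>k_0(\epsilon)$,
$$P(k)\ge\Big(\frac12-\epsilon\Big)\frac{\phi(k)\log k\log_2k}{\Delta(k)}.$$
\item[(b)] There is $c(\epsilon)>0$ such that, for all but $O_\epsilon(X^{1-c(\epsilon)})$ integers $k\le X$,
$$P(k)\ge\Big(\frac34-\epsilon\Big)\frac{\phi(k)\log k\log_2k}{\Delta(k)}.$$
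\end{itemize}
In both parts, $p(k,\ell)$ exceeds the stated bound for at least $k^{1-\epsilon}$ reduced classes $\ell\pmod k$.
\end{theorem}

Let $\omega_0(k)$ count the primes $p\le\log k$ dividing $k$. Suitable choices of $u$ give the following.

\begin{corollary}\label{cor}
Fix $\epsilon>0$ and $C\ge1$, and let $k\to\infty$.
\begin{itemize}
\item[(i)] We have $P(k)\ge(\frac38-\epsilon)\phi(k)\cL(k)$ for almost all integers $k$ and for almost all primes $k$. For infinitely many integers $k$, the constant $\frac38$ may be replaced by $\frac34$.
\item[(ii)] If $\omega_0(k)\le\exp((1-\epsilon)\log_2k\log_4k/\log_3k)$, then
$$P(k)\ge(\tfrac14-o(1))\phi(k)\cL(k).$$
\item[(iii)] If $\omega_0(k)\le\exp(C\log_2k\log_4k/\log_3k)$, then
$$P(k)\ge\phi(k)\log k\,(\log_2k)^{1+1/C-o(1)}.$$
\item[(iv)] The ratio $P(k)/(\phi(k)\log k\log_2k)$ is always at least $\frac12-o(1)$. It tends to infinity if $\sum_{p\mid k}(\log p)/p=o(\log_2k)$, and in particular if $\omega(k)\le(\log k)^{o(1)}$.
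\end{itemize}
\end{corollary}

For moduli outside the hypotheses of \eqref{Sh2}, parts (ii)--(iv) improve \eqref{Sh1} by an unbounded factor, which can be as large as $(\log_2k)^{1-o(1)}$. The sum in (iv) never exceeds $(1+o(1))\log_2k$, so the condition there only asks that it be below its maximal order. For typical $k$ the order of magnitude remains that of \eqref{Sh2}, and what is new is the constant and the number of classes.

We use the weights of \cite{OAI}, which are squares of truncated products of divisor sums with coefficients proportional to $1/\log d$. Two further ingredients are needed. First, we insert Brun's pure sieve into these weights, so that the primes just above $\log k$ are not wasted. Second, we show that for almost every $k$ the weights can be summed over the classes modulo $k$ even when their level is $k^{3/2-\epsilon}$. This accounts for the factor $\frac32$ between (a) and (b). The proof combines a divisor bound with the geometry of numbers, an idea used by Daniel \cite{Da} for a fixed binary form. Here the number of linear forms grows with $k$, and we need a variance rather than a mean.

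\section{Notation and Conventions}

The letter $p$ denotes a prime, and $\one$ denotes an indicator function. We write $e(s)=e^{2\pi is}$ and $\widehat f(s)=\int f(t)e(-st)\,dt$. For periodic functions of an integer $n$, the symbols $\E$, $\PP$ and $\|\cdot\|_2$ refer to the uniform distribution of $n$ over a common period. The residues of $n$ modulo distinct primes are then independent.

From Section \ref{first} on, $N$ is large and $\delta$ is fixed. Implied constants and the rates of decay of $o(1)$ terms may depend on $\delta$, and are uniform in all other data.

Besides the prime number theorem and Mertens' estimates, we use two standard results. By the fundamental lemma of the sieve \cite[Theorem 2.5]{HR},
\begin{equation}\label{rough}
\#\{n\le X:\ p\mid n\Rightarrow p>w\}\sim\frac{e^{-\gamma}X}{\log w}
\end{equation}
when $w\to\infty$ and $\log X/\log w\to\infty$. As $y\to\infty$ we have, uniformly for $1\le v\le(\log y)^{1/4}$,
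\begin{equation}\label{smooth}
\#\{n\le y:\ p\mid n\Rightarrow p\le y^{1/v}\}\sim\rho(v)y.
\end{equation}
Moreover $|\rho'(v)|\ll\rho(v)\log 2v$ for $v>1$, and $\rho(v)=v^{-(1+o(1))v}$ as $v\to\infty$. For these facts see \cite[Theorem 1.1 and Section 2]{HT}.

\section{Outline of the proof of Theorem \ref{thm}}

We look for $a$ coprime to $k$, with $-k<a<0$, such that $a+jk$ is composite for $1\le j\le y$. There are three steps.

We first prescribe $a$ modulo the primes up to slightly less than $\log k$ that do not divide $k$. This is the construction of Erd\H{o}s \cite{Er} and Rankin \cite{Ran}, and it deals with all indices $j$ outside a set $S$. The three terms in \eqref{Delta} correspond to three kinds of surviving index: smooth numbers, multiples of a prime factor of $k$, and multiples of a prime too large to be used.

Next we build a divisor sum $F$ which has positive mean, and which can be positive only when every remaining term has a prime factor of size $k^{o(1)}$. If $F$ is allowed level $k^\theta$, then $S$ may have almost $\frac12e^{-\gamma}\theta\log k$ elements.

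Finally we compare the sum of $F$ over $a$ with its mean. For $\theta<1$ this is immediate. For $\theta<\frac32$ we estimate the variance over $k$. It is controlled by the short dual vectors of a family of three-dimensional lattices, and a divisor bound shows that such vectors are rare.

\section{First Steps towards Theorem \ref{thm}}\label{first}

Fix $0<\delta<1/100$. Take $\theta=1$ for part (a) and $\theta=\frac32$ for part (b). We consider $N<k\le2N$, and set
$$x:=\log N,\qquad\eta:=\frac1{\log_2x},\qquad x_0:=\frac{\eta x}2,\qquad Z:=\exp(x^{1-\delta}).$$
Throughout, $y$ is an integer with $x_0\le y\le x\log^2x$.

\begin{defn}
A tuple $\vec d=(d_1,\dots,d_y)$ of positive integers, with product $d$, is \emph{light} if $d$ is squarefree, $\omega(d)\le\eta x/\log x$, and $d_j\le N^\eta$ for every $j$. For such a tuple, $c=c(\vec d)$ denotes an integer with $c\equiv j\pmod{d_j}$ for every $j$. A \emph{light sum of level $D$} is an expression
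$$F(n)=\sum_{\vec d\ \mathrm{light},\ d\le D}\lambda_{\vec d}\,\one_{d\mid n+c}$$
with real coefficients $|\lambda_{\vec d}|\le N^\eta$. Its \emph{moduli} are the products $d$ with $\lambda_{\vec d}\ne0$. We also write $F(a,k):=\sum\lambda_{\vec d}\,\one_{d\mid a+ck}$.
\end{defn}

Thus $d\mid a+cm$ if and only if $d_j\mid a+jm$ for every $j$, and $\E F=\sum\lambda_{\vec d}/d$. Light tuples obey a divisor bound.

\begin{lemma}\label{divisor}
Each integer $d$ is the product of at most $N^{o(1)}$ light tuples. If $a$ and $m$ are integers with $|a|\le2N$ and $0<|m|\le2N$, then at most $N^{o(1)}$ light tuples satisfy $d\mid a+cm$.
\end{lemma}

\begin{proof}
The first count is at most $y^{\eta x/\log x}\le N^{2\eta}$. For the second, at most one index $j$ has $a+jm=0$, and there are at most $N^\eta$ choices for that entry. The other entries are determined by a set of at most $\eta x/\log x$ pairs $(p,j)$ with $p\mid a+jm\ne0$. There are at most $2xy\le x^3$ such pairs, and hence at most $N^{4\eta}$ such sets.
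\end{proof}

The three steps of the outline are the next three lemmas. Given a product $Q$ of distinct primes $p\le x_0$, and integers $1\le b_p\le p$ for $p\mid Q$, put
\begin{equation}\label{S}
S:=\{1\le j\le y:\ j\not\equiv b_p\ (\mathrm{mod}\ p)\text{ for all }p\mid Q\}.
\end{equation}

\begin{lemma}\label{cover}
Let $N<k\le2N$ and $y\le(\phi(k)/k)x\log^2x$. Let $Q$ be the product of the primes $p\le x_0$ not dividing $k$. Then the $b_p$ can be chosen so that
$$\#S\le(e^{-\gamma}+o(1))\frac k{\phi(k)}\frac{\Delta(k)y}{\log x}.$$
\end{lemma}

\begin{lemma}\label{weights}
Suppose that the set \eqref{S} satisfies
$$\#S\le K:=(1-10\delta)e^{-\gamma}\theta x/2.$$
Let $\cP$ be a set of primes in $(y,Z]$ such that the primes of $(y,Z]$ outside $\cP$ have reciprocal sum at most $\eta$. Put $W:=Q\prod_{p\in\cP}p$. Then there is a light sum $F$ of level $N^{\theta-\delta}$, with all moduli dividing $W$, such that
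\begin{itemize}
\item $\E F\ge1/(2Q)$;
\item if $F(n)>0$, then $(n+j,W)>1$ for every $1\le j\le y$.
\end{itemize}
\end{lemma}

Fix a smooth function $\Phi\ge0$ supported on $[-\frac12,-\frac14]$ with $\int\Phi=1$.

\begin{lemma}\label{level}
Let $F$ be a light sum of level $N^{\theta-\delta}$, and consider the integers $k\in(N,2N]$ coprime to all its moduli. The inequality
\begin{equation}\label{equi}
\Bigg|\sum_{(a,k)=1}\Phi\Big(\frac aN\Big)F(a,k)-\frac{\phi(k)}kN\,\E F\Bigg|\le N^{1-\delta/15}
\end{equation}
holds for all of them if $\theta=1$, and for all but at most $N^{1-\delta/15}$ of them if $\theta=\frac32$.
\end{lemma}

We postpone the proofs of these lemmas and first deduce the main results.

\begin{proof}[Proof of Theorem \ref{thm}]
At most $\log k/\log_2k$ prime factors of $k$ exceed $\log k$, so
\begin{equation}\label{large}
\sum_{p\mid k,\ p>\log k}\frac1p\le\frac1{\log_2k}.
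\end{equation}
Taking $u=1$ in \eqref{Delta} gives $\Delta(k)\le1+o(1)$. Also $\Delta(k)\ge1/\log x$ and $\phi(k)/k\gg1/\log x$. Therefore
$$y:=\Big\lfloor(1-11\delta)\frac\theta2\,\frac{\phi(k)}k\,\frac{x\log x}{\Delta(k)}\Big\rfloor$$
satisfies $x\ll y\le(\phi(k)/k)x\log^2x$. Lemma \ref{cover} provides $Q$ and $(b_p)$ with $\#S\le K$.

Let $q:=\lceil x^2\rceil$, and let $\cP$ consist of the primes in $(y,Z]$ that are not congruent modulo $q$ to any prime factor of $k$. (We discard whole classes so that few different sets $\cP$ occur as $k$ varies.) Since $\omega(k)\ll x/\log x$, the omitted primes have reciprocal sum
$$\ll\omega(k)\Big(\frac1y+\frac{\log Z}q\Big)\ll\frac1{\log x}=o(\eta).$$
Let $F$ be given by Lemma \ref{weights}, with one $F$ fixed for each value of the data $(y,Q,(b_p),\cP)$. Note that $(k,W)=1$.

Suppose that \eqref{equi} holds for this $F$ and $k$. Since $Q=N^{o(1)}$, the sum in \eqref{equi} is at least $N^{1-o(1)}$. Each of its terms is at most $N^{o(1)}$ by Lemma \ref{divisor}. Hence $F(a,k)>0$ for at least $N^{1-o(1)}$ integers $a\in[-N/2,-N/4]$ coprime to $k$, and these are distinct modulo $k$.

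For such an $a$, choose $n$ with $kn\equiv a\pmod W$. Then $F(n)=F(a,k)>0$, so for $1\le j\le y$ the number $a+jk$ has a prime factor dividing $W$. That prime is at most $Z$, whereas $a+jk>N/2>Z$. Thus the first $y$ positive members of the class $a\pmod k$ are composite, and
$$p(k,a)>yk\ge(1-12\delta)\frac\theta2\,\frac{\phi(k)\log k\log_2k}{\Delta(k)}.$$
Taking $\delta$ small in terms of $\epsilon$, we obtain (a).

For (b) we count the $k$ for which \eqref{equi} fails. Put $s:=\lceil\delta x/(50\log x)\rceil$. The number of $k\le2N$ with $\omega(k)\ge s$ is at most
$$\frac{2N}{s!}\Big(\sum_{p\le2N}\frac1p\Big)^s=N^{1-\delta/50+o(1)}.$$
For the other $k$, the data $(y,Q,(b_p),\cP)$ take at most
$$x^2(q+1)^s\prod_{p\le x_0}(p+1)=N^{\delta/25+o(1)}$$
values. By Lemma \ref{level}, each value accounts for at most $N^{1-\delta/15}$ failures. So there are $O(N^{1-\delta/60})$ exceptional $k$ in $(N,2N]$. Summing over dyadic ranges gives (b).
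\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that
$$\omega_0(k)\le\exp(C_1\log_2k\log_4k/\log_3k).$$
Fix $C_2>\max(C_1,0)$ and take $u=\log_3k/(C_2\log_4k)$. Then $\omega_0(k)/(\log k)^{1/u}\ll1/\log_2k$, so by \eqref{large} the sum over $p$ in \eqref{Delta} is $O(1/\log_2k)$. Also $\rho(u)=(\log_2k)^{-1/C_2+o(1)}$. Taking $C_1=C$ and $C_2$ arbitrarily close to $C$ proves (iii). Taking $C_1=1-\epsilon$ and $C_2<1$ arbitrarily close to $1$ gives
\begin{equation}\label{typical}
\Delta(k)\le(1+o(1))\frac{\xi(k)\log_3k}{\log_2k\log_4k}.
\end{equation}
Since $\xi(k)\le2\log_3k$, this proves (ii).

The hypothesis of (ii), with $\epsilon=\frac12$, holds for all large primes. It also holds for almost all integers, because $\sum_{k\le X}\omega(k)\ll X\log_2X$. So the first claim of (i) follows from \eqref{typical} and Theorem \ref{thm}(b). For the second, consider the $k\in(N,2N]$ that are equal to a prime times the product of all primes up to $\exp(\log x/\log_2x)$. They satisfy \eqref{typical} and $\xi(k)\sim\log_3k$. There are $N^{1-o(1)}$ of them, so most are not exceptional in Theorem \ref{thm}(b).

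The first claim of (iv) follows from $\Delta(k)\le1+o(1)$. For fixed $u$, the sum over $p$ in \eqref{Delta} is at most $(u/\log_2k)\sum_{p\mid k}(\log p)/p$. Under the hypothesis of (iv), therefore, $\Delta(k)\le u\rho(u)+o(1)$ for every fixed $u$, and so $\Delta(k)\to0$. Finally, $\sum_{p\mid k}(\log p)/p\ll\log(2\omega(k))$.
\end{proof}

\section{Proof of Lemma \ref{cover}}

This is the Erd\H{o}s--Rankin construction without zero classes for the smallest primes; a similar count appears in \cite{Fr}. Let $u$ attain the minimum in \eqref{Delta}, and put
$$z:=\min\big((\log k)^{1/u},x_0\big),\qquad v:=\frac{\log y}{\log z}\ge1.$$
Each of $\log y$, $\log x_0$ and $\log_2k$ equals $\log x+O(\log_2x)$. Hence $\log z\sim(\log x)/u$ and $v=u+O((\log_2x)^2/\log x)$. The bound for $\rho'$ then gives $\rho(v)\sim\rho(u)$.

Take $b_p=p$ for the primes $p\mid Q$ with $p>z$. An integer $j\le y$ missed by these classes has no prime factor above $z$, or is divisible by a prime $p\mid k$ with $z<p\le x_0$, or is divisible by a prime in $(x_0,y]$. By Mertens' theorem and the hypothesis on $y$,
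$$\sum_{x_0<p\le y}\frac1p\le\frac{\log(y/x_0)+O(1)}{\log x_0}\le(1+o(1))\frac{\xi(k)}{\log_2k}.$$
Together with \eqref{smooth}, this shows that at most $(1+o(1))y\Delta(k)/u$ integers are missed.

Now take the primes $p\mid Q$ with $p\le z$ in turn. For each, choose a class $b_p$ containing at least a proportion $1/p$ of the integers still missed. This multiplies their number by at most
$$\prod_{p\le z,\ p\nmid k}\Big(1-\frac1p\Big)\le\frac k{\phi(k)}\prod_{p\le z}\Big(1-\frac1p\Big)\sim\frac k{\phi(k)}\frac{e^{-\gamma}u}{\log x},$$
and the lemma follows.\qed

\section{Proof of Lemma \ref{level}}

For $\frac12\le M\le N$ and integers $1\le m\le2M$, define
$$E(M,m):=\sum_{\vec d}\lambda_{\vec d}\Bigg(\sum_{a:\ d\mid a+cm}\Phi\Big(\frac aM\Big)-\frac Md\Bigg).$$
Detect the condition $(a,k)=1$ by summing $\mu(f)$ over $f\mid(a,k)$. Since $k$ is coprime to the moduli, $d\mid a+ck$ is equivalent to $d\mid a/f+ck/f$. The difference in \eqref{equi} is therefore
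\begin{equation}\label{mobius}
\sum_{fm=k}\mu(f)E(N/f,m).
\end{equation}
The bracket in the definition of $E$ is $O(1)$, because $\Phi$ has bounded variation. If $\theta=1$, Lemma \ref{divisor} now shows that \eqref{mobius} is $O(N^{1-\delta+o(1)})$, as required.

Let $\theta=\frac32$ and $\tau:=\delta/6$. By Markov's inequality it is enough to prove that
\begin{equation}\label{goal}
\sum_{f\le2N}\ \sum_{m\le2N/f}|E(N/f,m)|\le N^{2-\tau+o(1)}.
\end{equation}
Lemma \ref{divisor} gives $|E(M,m)|\le MN^{o(1)}$, so the terms with $f>N^\tau$ are acceptable. For the others, $M=N/f$ lies in $[N^{1-\tau},N]$. Split $E$ into $O(\log N)$ pieces $E_D$, in which $D<d\le2D$ with $\frac12\le D\le N^{3/2-\delta}$. By the Cauchy--Schwarz inequality, \eqref{goal} follows from
\begin{equation}\label{variance}
\sum_{m\le2M}E_D(M,m)^2\le M^3N^{-2\tau+o(1)}.
\end{equation}

Poisson summation and the rapid decay of $\widehat\Phi$ give
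\begin{equation}\label{poisson}
E_D(M,m)=\sum_{\vec d}\lambda_{\vec d}\frac Md\sum_{0<|h|\le dN^\tau/M}\widehat\Phi\Big(\frac{hM}d\Big)e\Big(-\frac{hcm}d\Big)+O(1).
\end{equation}
Here and below the tuples are light, with product in $(D,2D]$. To two such tuples $\vec d,\vec d'$ attach the lattice
$$\Gamma:=\{(a,a',m)\in\Z^3:\ d\mid a+cm,\ \ d'\mid a'+c'm\},$$
where $c'=c(\vec d')$. It has covolume $dd'$, and its dual is
$$\Gamma^*=\Big\{\Big(\frac hd,\ \frac{h'}{d'},\ l+\frac{hc}d+\frac{h'c'}{d'}\Big):\ h,h',l\in\Z\Big\}.$$
Let $n_\Gamma(s)$ be the number of nonzero vectors of $\Gamma^*$ in $[-s,s]^3$.

Fix a Schwartz function $\Omega\ge0$ with $\Omega\ge1$ on $[-2,2]$ and with $\widehat\Omega$ supported on $[-1,1]$. The main term of \eqref{poisson} is real. Square it, multiply by $\Omega(m/M)$, and sum over $m\in\Z$ using
$$\sum_m\Omega(m/M)e(-m\beta)=M\sum_l\widehat\Omega\big(M(l+\beta)\big).$$
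The result is
\begin{equation}\label{dual}
\sum_{m\le2M}E_D(M,m)^2\ll M+M^3N^{2\eta}\sum_{\vec d,\vec d'}\frac{n_\Gamma(N^\tau/M)}{dd'}.
\end{equation}

We first count dual vectors in a larger cube. Put $V:=D^{2/3}$, so that $V<\min(d,d')$ and $V\le N^{1-4\tau}$. By Poisson summation on $\Gamma^*$,
$$n_\Gamma(1/V)\le\sum_{\zeta\in\Gamma^*}\prod_{i=1}^3\Omega(V\zeta_i)\ll\frac{dd'}{V^3}\,\#\big(\Gamma\cap[-V,V]^3\big).$$
Sum the last cardinality over $\vec d$ and $\vec d'$. The zero vector contributes at most $D^2N^{o(1)}=V^3N^{o(1)}$, by Lemma \ref{divisor}. Any other point $(a,a',m)$ of $\Gamma\cap[-V,V]^3$ has $m\ne0$, since $m=0$ would force $d\mid a$ and $d'\mid a'$, and hence $a=a'=0$. By Lemma \ref{divisor}, applied to $(a,m)$ and to $(a',m)$, each of the $O(V^3)$ such points lies in $\Gamma$ for at most $N^{o(1)}$ pairs $\vec d,\vec d'$. Consequently
\begin{equation}\label{bigcube}
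\sum_{\vec d,\vec d'}\frac{n_\Gamma(1/V)}{dd'}\le N^{o(1)}.
\end{equation}

To pass to the smaller cube, observe that $n_\Gamma(rs)\ge r\,n_\Gamma(s)$ for every positive integer $r$. Indeed, each nonzero vector of $\Gamma^*$ is a positive multiple of a unique primitive vector $\zeta$, and $\lfloor rs/\|\zeta\|_\infty\rfloor\ge r\lfloor s/\|\zeta\|_\infty\rfloor$. With $r:=\lfloor N^{2\tau}\rfloor$ we have $rN^\tau/M\le N^{4\tau-1}\le1/V$, and so
$$n_\Gamma(N^\tau/M)\le n_\Gamma(1/V)/r.$$
Inserting this and \eqref{bigcube} into \eqref{dual} proves \eqref{variance}, and with it the lemma.\qed

\section{Construction of Sieve Weights}

It remains to prove Lemma \ref{weights}. The truncated product and the coefficients $\alpha(d)$ below come from \cite{OAI}. We give a full treatment because of the extra factor $\chi_J$, and because the constant matters. Set
\begin{gather*}
w:=\exp(\log^2x),\qquad U:=\exp(x^\delta),\qquad D:=N^{(1-3\delta)\theta/2},\\
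r:=x^{1-\delta},\qquad t:=\lfloor x/\log^3x\rfloor.
\end{gather*}
Let $\cP_1:=\cP\cap(y,w]$ and $\cP_2:=\cP\cap(w,Z]$. Let $\cD$ be the set of squarefree integers in $(U,Z]$ whose prime factors all lie in $\cP_2$. Note that $\#S\le x$, and that a prime of $\cP$ divides at most one of $n+1,\dots,n+y$. Define
$$B:=\sum_{d\in\cD}\frac1{\phi(d)\log d},\qquad\alpha(d):=\frac1{B\log d},\qquad A:=\sum_{d\in\cD}\frac{\alpha(d)^2}{\phi(d)},$$
so that
\begin{equation}\label{normal}
\sum_{d\in\cD}\frac{\alpha(d)}{\phi(d)}=1,\qquad\sum_{d\in\cD}\frac{\alpha(d)^2\log d}{\phi(d)}=\frac1B.
\end{equation}

\begin{lemma}\label{coeff}
We have $B\sim(1-2\delta)e^{-\gamma}/\log x$ and
$$A\le\max_{d\in\cD}\alpha(d)\ll x^{-\delta}\log x.$$
Uniformly for positive integers $g$,
\begin{equation}\label{multiples}
\sum_{d\in\cD,\ g\mid d}\frac{\alpha(d)}{\phi(d)}\ll\frac1g.
\end{equation}
\end{lemma}

\begin{proof}
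Let $\sum'$ denote a sum over integers with no prime factor up to $w$. Such integers $d\le Z$ satisfy $\phi(d)=(1+O(x/w))d$. By \eqref{rough} and partial summation,
\begin{equation}\label{Bmain}
\sideset{}{'}\sum_{U<d\le Z}\frac1{d\log d}\sim\frac{e^{-\gamma}}{\log w}\log\Big(\frac{\log Z}{\log U}\Big)=\frac{(1-2\delta)e^{-\gamma}}{\log x}.
\end{equation}
The terms $d=gm$ contribute at most
$$\frac1g\Bigg(\frac1{\log U}\sideset{}{'}\sum_{m\le U}\frac1m+\sideset{}{'}\sum_{U<m\le Z}\frac1{m\log m}\Bigg)\ll\frac1{g\log x},$$
since the first inner sum is $O(\log U/\log w)$ by Mertens' theorem. Apply this with $g=p^2$ for $p>w$, and with $g=p$ for the primes of $(w,Z]$ outside $\cP$. The terms of \eqref{Bmain} with $d\notin\cD$ then total $O(\eta/\log x)$. This gives the asymptotic for $B$, and the same estimate gives \eqref{multiples}. The bound for $A$ follows from \eqref{normal} and $\log d>x^\delta$.
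\end{proof}

For squarefree $d$ put
$$\psi_d(n):=\prod_{p\mid d}\frac{1-p\one_{p\mid n}}{p-1}=\frac1{\phi(d)}\sum_{g\mid d}\mu(g)g\,\one_{g\mid n}.$$
Let $\cT$ be the set of tuples $\vec d=(d_j)_{j\in S}$ of pairwise coprime elements of $\cD\cup\{1\}$ with product $d\le D$. For $\vec d\in\cT$, the set $J(\vec d):=\{j:d_j>1\}$ has at most $\log D/\log U\le r$ elements. Hence at most $(x+1)^r$ such sets occur. Define
$$H_{\vec d}(n):=\prod_{j\in J(\vec d)}\big(-\alpha(d_j)\psi_{d_j}(n+j)\big),\qquad
\nu(d):=\sum_{\substack{g\in\cD\\(g,d)>1\text{ or }gd>D}}\frac{\alpha(g)}{\phi(g)}.$$
By \eqref{normal} and \eqref{multiples},
\begin{equation}\label{nu}
0\le\nu(d)\le1,\qquad\text{and}\qquad\nu(d)\ll x/w\ \text{ if }d\le D/Z.
\end{equation}
For $J\subset S$, let $Y_J(n)$ be the number of primes in $\cP_1$ dividing $\prod_{j\in J}(n+j)$. Brun's approximation to $\one_{Y_J=0}$ is
$$\chi_J:=\sum_{i=0}^t(-1)^i\binom{Y_J}i.$$
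Our weight is $G:=R^2-\sum_{j\in S}R_j^2$, where
$$R:=\sum_{\vec d\in\cT}\chi_{J(\vec d)}H_{\vec d},\qquad
R_j:=\sum_{\vec d\in\cT,\ d_j=1}\nu(d)\chi_{J(\vec d)}H_{\vec d}.$$

\begin{lemma}\label{sign}
If $j\in S$ and $n+j$ has no prime factor in $\cP$, then $G(n)\le0$.
\end{lemma}

\begin{proof}
For such $n$ we have $\chi_{J\cup\{j\}}(n)=\chi_J(n)$ for every $J$, and $\psi_g(n+j)=1/\phi(g)$ for every $g\in\cD$. In $R(n)$, fix the entries other than $d_j$, with product $d$, and sum over $d_j$. By \eqref{normal} this produces the factor
$$1-\sum_{g\in\cD,\ (g,d)=1,\ gd\le D}\frac{\alpha(g)}{\phi(g)}=\nu(d).$$
Hence $R(n)=R_j(n)$.
\end{proof}

\begin{lemma}\label{orth}
Uniformly in the real coefficients $z_{\vec d}$,
$$\E\Big(\sum_{\vec d\in\cT}z_{\vec d}H_{\vec d}\Big)^2=(1+o(1))\sum_{\vec d\in\cT}z_{\vec d}^2\prod_{j\in J(\vec d)}\frac{\alpha(d_j)^2}{\phi(d_j)}.$$
\end{lemma}

\begin{proof}
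Since $\E\psi_p=0$, tuples with different products give orthogonal functions. For $p\in\cP_2$ and $i,j\in S$ we have
$$\E\,\psi_p(n+i)\psi_p(n+j)=\frac{p\one_{i=j}-1}{(p-1)^2}.$$
The eigenvalues of this matrix lie between $(p-\#S)/(p-1)^2$ and $p/(p-1)^2$, so they are $(1+O(x/w))/(p-1)$. For a given product $d$, the Gram matrix of the functions $\prod_j\psi_{d_j}(n+j)$ is a principal submatrix of the tensor product of these matrices over $p\mid d$. As $\omega(d)\le x$, its eigenvalues are $(1+O(x^2/w))/\phi(d)$.
\end{proof}

\begin{lemma}\label{mean}
We have $\E G\ge1-o(1)$.
\end{lemma}

\begin{proof}
Define $R^*$, $R_j^*$ and $G^*$ in the same way as $R$, $R_j$ and $G$, but with $\one_{Y_J=0}$ in place of $\chi_J$. We first estimate $\E G^*$.

Condition on the residues of $n$ modulo the primes of $\cP_1$, and write $\E_2$ for the conditional expectation. These residues determine the set $I$ of $j\in S$ for which $n+j$ has no prime factor in $\cP_1$. The sums $R^*$ and $R^*_j$ are then restricted to tuples with $J(\vec d)\subset I$. Lemma \ref{orth} and the bound $Ax\ll x^{1-\delta}\log x$ give, for every $I$,
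\begin{equation}\label{crude}
\E_2(R^*)^2,\ \E_2(R_j^*)^2\le2(1+A)^{\#I}\le e^{o(t)}.
\end{equation}

Let $\sigma:=\prod_{p\in\cP_1}(1-1/p)$, so that $\sigma\sim\log y/\log w\sim1/\log x$. Call $I$ \emph{good} if $\#I\le(1+\delta)\sigma K$. For $J\subset S$ we have
$$\PP(J\subset I)=\prod_{p\in\cP_1}\Big(1-\frac{\#J}p\Big)\le\sigma^{\#J}.$$
Hence $\E(1+\delta)^{\#I}\le e^{\delta\sigma K}$, and by Markov's inequality
\begin{equation}\label{bad}
\PP(I\text{ is not good})\le\exp(-\delta^2\sigma K/3)\le e^{-t}.
\end{equation}

Suppose that $I$ is good. Let $\mathbf d_j$, for $j\in I$, be independent random variables with
$$\PP(\mathbf d_j=1)=\frac1{1+A},\qquad\PP(\mathbf d_j=g)=\frac{\alpha(g)^2}{(1+A)\phi(g)}\quad(g\in\cD).$$
Put $\mathbf d_j=1$ for $j\in S\setminus I$, and $\mathbf d:=\prod_j\mathbf d_j$. By Lemma \ref{orth} and \eqref{nu},
\begin{align}
\E_2(R^*)^2&=(1+o(1))(1+A)^{\#I}\,\PP\big((\mathbf d_j)\in\cT\big),\label{R1}\\
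\E_2(R_j^*)^2&\ll(1+A)^{\#I}\big(\PP(\mathbf d>D/Z)+x^2/w^2\big).\label{R2}
\end{align}
By \eqref{multiples} and $\alpha(g)\le1$, the probability that two of the $\mathbf d_j$ share a prime factor is $\ll x^2\sum_{p>w}p^{-2}=o(1)$.

To bound the size of $\mathbf d$, let $\beta:=\delta/\log Z$. For $1\le g\le Z$ we have $g^\beta-1\le e^\delta\beta\log g$, so \eqref{normal} gives $\E\,\mathbf d_j^\beta\le1+e^\delta\beta/B$. By Lemma \ref{coeff} and the definition of $K$,
$$\frac{e^\delta\#I}B\le(1+o(1))\frac{e^\delta(1+\delta)(1-10\delta)}{1-2\delta}\cdot\frac{\theta x}2\le(1-5\delta)\frac{\theta x}2\le\log\frac DZ-\frac{\delta x}2.$$
Markov's inequality now gives
$$\PP(\mathbf d>D/Z)\le\exp\Big(\beta\Big(\frac{e^\delta\#I}B-\log\frac DZ\Big)\Big)\le\exp(-\delta^2x^\delta/2).$$
So the probability in \eqref{R1} is $1-o(1)$, and the last factor in \eqref{R2} is $O(x^{-2})$. It follows that
$$\E_2G^*\ge(1-o(1))(1+A)^{\#I}\ge1-o(1)$$
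for good $I$. By \eqref{crude} and \eqref{bad}, the other sets $I$ contribute $o(1)$ to $\E G^*$. Thus $\E G^*\ge1-o(1)$.

We now compare $G$ with $G^*$. By the binomial theorem, $|\chi_J-\one_{Y_J=0}|\le2^{Y_J}\one_{Y_J>t}$. For $\#J\le r$, therefore,
$$\|\chi_J-\one_{Y_J=0}\|_2^2\le2^{-t}\,\E\,8^{Y_J}\le2^{-t}\prod_{p\in\cP_1}\Big(1+\frac{7r}p\Big)=2^{-t+o(t)}.$$
Group the terms of $R-R^*$ according to $J=J(\vec d)$. The function multiplying $\chi_J-\one_{Y_J=0}$ depends only on the primes of $\cP_2$, so the two are independent. It has norm at most $2$, by Lemma \ref{orth} and $A\le1$. There are at most $(x+1)^r=2^{o(t)}$ groups, whence $\|R-R^*\|_2\le2^{-t/3}$. The same argument gives $\|R_j-R_j^*\|_2\le2^{-t/3}$. With \eqref{crude} and the Cauchy--Schwarz inequality we conclude that $\E G=\E G^*+o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
Put
$$F(n):=G(n)\prod_{p\mid Q}\one_{p\mid n+b_p}.$$
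The primes dividing $Q$ are at most $x_0\le y$, so they are not in $\cP$. Hence $\E F=\E G/Q\ge1/(2Q)$ by Lemma \ref{mean}. Suppose that $F(n)>0$ and $1\le j\le y$. If $j\notin S$ then $(n+j,Q)>1$. If $j\in S$ then $n+j$ has a prime factor in $\cP$, by Lemma \ref{sign}.

It remains to write $F$ as a light sum. We have
$$\chi_J(n)=\sum_{(f_j)_{j\in J}}\mu(f)\prod_{j\in J}\one_{f_j\mid n+j},$$
where $f=\prod f_j$ is a product of at most $t$ distinct primes from $\cP_1$. Expand also each $\psi_{d_j}$ as a sum over $g_j\mid d_j$. Then $R$ and the $R_j$ become linear combinations of functions $\prod_j\one_{f_jg_j\mid n+j}$. For given $J$, $(f_j)$ and $(g_j)$, the coefficient is at most
$$\prod_{j\in J}\Bigg(g_j\sum_{d\in\cD,\ g_j\mid d}\frac{\alpha(d)}{\phi(d)}\Bigg)\le e^{O(r)}$$
in absolute value, by \eqref{multiples}. After summing over $J$, the coefficients are at most $x^{O(r)}$. Each entry $f_jg_j$ is at most $w^tZ\le\exp(2x/\log x)$. The product of the entries is squarefree, is at most $w^tD$, and has at most $t+\log D/\log w\le2x/\log^2x$ prime factors.

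The product of two of these indicator functions vanishes if some prime occurs in different positions in the two tuples. Otherwise it is the indicator function attached to their entrywise least common multiple. A tuple with product $d$ arises from at most $3^{\omega(d)}$ pairs in this way. So $G=\sum\lambda_{\vec d}\prod_j\one_{d_j\mid n+j}$, where $d$ divides $\prod_{p\in\cP}p$ and
$$\omega(d)\le\frac{4x}{\log^2x},\qquad d_j\le e^{4x/\log x},\qquad d\le w^{2t}D^2,\qquad|\lambda_{\vec d}|\le e^{x/\log x}.$$
Extend these tuples by setting $d_j=1$ for $j\le y$ outside $S$. To pass from $G$ to $F$, multiply the entry in position $b_p$ by $p$, for each $p\mid Q$. The prime number theorem gives $\omega(Q)\le(\frac12+o(1))\eta x/\log x$ and $Q\le N^{(1/2+o(1))\eta}$. The resulting tuples are therefore light, and their products divide $W$. These products are at most
$$Qw^{2t}D^2=N^{(1-3\delta)\theta+o(1)}\le N^{\theta-\delta}.$$
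This completes the proof of Lemma \ref{weights}, and hence of Theorem \ref{thm}.
\end{proof}

\section{Concluding Remarks}

One would like to have $P(k)\gg\phi(k)\cL(k)$ for every $k$, and we have not proved this. If $k$ is a primorial then $\Delta(k)=1+o(1)$, and Theorem \ref{thm} only makes the constant in \eqref{Sh1} explicit. In that case every prime up to $x_0$ divides $k$, so Lemma \ref{cover} has no primes to work with. The conjecture $P(k)\gg\phi(k)\log^2k$ is much further away, even for almost all $k$.

The constant in Theorem \ref{thm} is half the exponent $\theta$ in Lemma \ref{level}. Our proof of that lemma stops at $\theta=\frac32$, where the covolume $N^{2\theta}$ of the lattices $\Gamma$ reaches the number $N^3$ of triples $(a,a',m)$. The argument uses no cancellation between different tuples $\vec d$, and it seems that any larger exponent would require some.

\end{document}
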